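\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\spane}{span}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Sk}{Sk}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

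\title[Preservation of tameness by a dense-codense submodule]
{A short proof that a dense-codense generic submodule preserves tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berenstein, d'Elb\'ee and Vassiliev
that naming a dense-codense generic submodule of a vector space with additional
structure preserves stability, NIP, NTP$_1$, NTP$_2$ and NSOP$_1$. We view the
expansion as the original structure superposed with a stable one, and deduce
the last four cases from a single transfer theorem. We also recover their
quantifier elimination, and show that NSOP$_n$ is preserved for all $n\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper revisits the expansions of vector spaces introduced by Berenstein,
d'Elb\'ee and Vassiliev \cite{BdV}. One starts from a theory $T$ of vector
spaces over a field $\FF$, in a possibly larger language, in which algebraic
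closure is linear span. Given a subring $R$ of $\FF$, the theory $T^G$ adds a
predicate for a dense and codense $R$-submodule (Definition \ref{def:TG}). Our
goal is a simpler proof of their main result.

\begin{thm}[\cite{BdV}]\label{thm:main}
If $T$ is stable, NIP, NTP$_2$, NTP$_1$ or NSOP$_1$, then every completion of
$T^G$ has the same property.
\end{thm}

The proof in \cite{BdV} begins with quantifier elimination, obtained by
analyzing terms in an enlarged language. Stability and NIP then come from
general theorems on pairs \cite{CZ,ChSi} (see also \cite{BHK}). The three tree
properties are treated separately, following \cite{BeKi,DoKi}. Each is reduced
to one variable by a theorem specific to that property \cite{Ch,ChRa,Ra}, and
the argument then splits according to whether a solution is algebraic over the
predicate and the parameters. Preservation of NATP was added in \cite{AKLL}.
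The closest recent work is that of J.~Kim \cite{Kim}, who handles many dividing
lines at once by using witnesses of full algebraic dimension in place of
witnesses in one variable. For $T^G$, that result is stated when $R$ is a
field.

Our proof works for every subring $R$ and in every characteristic. It needs no
analysis of terms, no theorem on pairs, no reduction to one variable and no
division of the solutions into cases. From the literature we take the stability
of modules, basic facts about stable theories, and the usual indiscernible
witnesses for the tree properties.

In Section \ref{sec:closed} we consider two reducts of a model $(V,G)$: the
original structure, and the pure vector space with the predicate $G$. On
suitable subspaces, types in the two reducts can be prescribed separately, and
together they determine the full type. These subspaces are the $G$-independent
ones of \cite{BdV}, where a form of the second statement appears. The idea of
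translating by a divisible element of $G$ is also from \cite{BdV}; we realize
the translation by an explicit linear automorphism. Studying a structure through
two reducts is the point of view of interpolative fusions \cite{KTW}.

In Section \ref{sec:transfer} we prove the transfer theorem, which replaces a
formula of the expansion by a formula of $T$ and keeps the required
consistencies and inconsistencies. As in \cite{KaRa}, we work over the Skolem
hull of an initial segment of an indiscernible sequence. We also use many
independent copies of the object variables. This is a version for tuples of an
argument of Ramsey recorded in \cite[Section 5]{BdV}; Chini \cite{Chi} makes a
related passage from linear dependence to inconsistency.

In Sections \ref{sec:NIP} and \ref{sec:trees} we deduce Theorem
\ref{thm:main}. Section \ref{sec:SOPn} is a supplement, which answers the
question about NSOP$_n$ raised in \cite[Section 5]{BdV}.

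\section{Closed subspaces: back-and-forth and first properties}\label{sec:closed}

Fix a field $\FF$ and a subring $R$ with fraction field $\hat R\subseteq\FF$.
Linear notions refer to $\FF$ unless we say otherwise. Let $T$ be a theory of
infinite $\FF$-vector spaces in a language
$\cL\supseteq\{+,0,(\lambda\cdot)_{\lambda\in\FF}\}$. As in \cite{BdV}, we
assume that $T$ eliminates quantifiers and $\exists^\infty$, and that
$\acl=\dcl=\spane$ in its models. Put $\cL_G=\cL\cup\{G\}$, with $G$ a unary
predicate.

\begin{defn}\label{def:TG}
The models of $T^G$ are the pairs $(V,G)$ with $V\models T$ such that:
\begin{enumerate}[label=(\Alph*)]
\item $G$ is a proper $R$-submodule of $V$.
\item If $\lambda_1,\dots,\lambda_n\in\FF$ are $\hat R$-independent,
$g_1,\dots,g_n\in G$ and $\sum_i\lambda_ig_i=0$, then all $g_i$ are zero.
\item Every infinite $\cL(V)$-definable subset of $V$ meets $rG$, for each
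nonzero $r\in R$.
\item If the $\cL(V)$-formula $\psi(x,\vec z)$ has boundedly many solutions $x$
for each $\vec z$, then no infinite $\cL(V)$-definable subset of $V$ is covered
by the sets $\psi(V,\vec g)$ with $\vec g$ in $G$.
\end{enumerate}
\end{defn}

Axiom (B) is automatic when $\hat R=\FF$, so this includes the settings of both
Sections 2 and 3 of \cite{BdV}. The other symbols used there are
$\cL_G$-definable, and we need them only in Corollary \ref{cor:QE}. The axioms
need not determine the theory of the module $G$: for $R=\mathbb Z$ and
$\FF=\mathbb Q$, they hold in $(\mathbb R,+,<)$ both with $G=\mathbb Q$ and with
$G=\mathbb Z+\sqrt2\,\mathbb Z$. We therefore call a theory stable, NIP, and so
on, when all its completions are.

\begin{nota}
We work in a monster model $(V,G)$ of an arbitrary completion of $T^G$, and put
$W=\spane(G)$. Tuples may be infinite, but are small. A tuple is
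\emph{independent over} a subspace $B$ if it is linearly independent modulo $B$,
and a \emph{basis of $A$ over $B$} is a tuple from $A$ that gives a basis of
$A/B$. Let
\[\cL_\ab=\{+,0,(\lambda\cdot)_{\lambda\in\FF},G\}.\]
We write $\equiv^{\cL}$ and $\equiv^\ab$ for equality of types in $\cL$ and in
$\cL_\ab$.
\end{nota}

\begin{defn}
A small subspace $A$ is \emph{closed} if $A\cap W$ is spanned by $A\cap G$.
\end{defn}

\begin{rem}\label{rem:closed}
The set $W$ is the union of the $\cL_\ab$-definable sets
$\lambda_1G+\dots+\lambda_nG$. Hence small elementary substructures are closed,
and $\cL_\ab$-elementary maps send closed subspaces to closed subspaces.

If $B$ is closed and either $a\in G$ or $a\notin B+W$, then $B+\FF a$ is closed.
Indeed, its intersection with $W$ is $(B\cap W)+\FF a$ in the first case and
$B\cap W$ in the second. The union of a small chain of closed subspaces is
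closed.
\end{rem}

\begin{lem}\label{lem:linear}
Every element of $W$ has the form $\sum_i\lambda_ig_i$ with $g_i\in G$ and the
$\lambda_i$ independent over $\hat R$. Every $\hat R$-independent subset of $G$
is $\FF$-independent.
\end{lem}

\begin{proof}
Given finitely many $\mu_j\in\FF$, take a basis of their $\hat R$-span and
divide it by a common denominator. This gives $\hat R$-independent $\lambda_i$
with $\mu_j=\sum_ir_{ij}\lambda_i$ and $r_{ij}\in R$. For $g_j\in G$ we get
$\sum_j\mu_jg_j=\sum_i\lambda_i\bigl(\sum_jr_{ij}g_j\bigr)$, which proves the
first assertion. If this sum is zero and the $g_j$ are $\hat R$-independent,
then (B) forces all $r_{ij}$, and so all $\mu_j$, to vanish.
\end{proof}

We now show that an $\cL$-type can be changed while the $\cL_\ab$-type stays
fixed. We begin with single elements.

\begin{lem}\label{lem:one}
Let $B$ be closed, let $e\notin B$, and suppose that $a\in G\setminus B$ or
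$a\notin B+W$. Then there is $a'$ with $a'\equiv^\ab_Ba$ and
$a'\equiv^{\cL}_Be$.
\end{lem}

\begin{proof}
The type $p=\tp_{\cL}(e/B)$ is non-algebraic.

\underline{Case 1.} $a\notin B+W$. Apply (D) to finite disjunctions of equations
$x=b+\sum_i\lambda_iz_i$ with $b\in B$. By saturation, $p$ has a realization
$a'\notin B+W$. Some linear automorphism of $V$ fixes $B+W$ pointwise and sends
$a$ to $a'$, and it is an $\cL_\ab$-automorphism.

\underline{Case 2.} $a\in G\setminus B$. Since
$r_1\cdots r_nG\subseteq\bigcap_ir_iG$, axiom (C) and saturation give
$d\in\bigcap_{r\neq0}rG$ with $d\notin B+\FF a$ and $a+d\models p$. Note that
$\hat Rd\subseteq G$.

Choose a basis of $B\cap W$ inside $G$, add $a$ and $d$, and extend to a maximal
$\hat R$-independent subset of $G$. By Lemma \ref{lem:linear} this is a basis of
$W$. The coordinate function of $a$ vanishes on $B\cap W$, so it extends to a
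linear form $\ell\colon V\to\FF$ with
\[\ell(B)=0,\qquad\ell(a)=1,\qquad\ell(d)=0,\qquad\ell(G)\subseteq\hat R.\]
The maps $v\mapsto v+\ell(v)d$ and $v\mapsto v-\ell(v)d$ are mutually inverse
and send $G$ into $G$. So the first is an $\cL_\ab$-automorphism over $B$, and
it sends $a$ to $a'=a+d$.
\end{proof}

\begin{prop}\label{prop:mix}
Let $B\subseteq A$ be closed, let $a$ be a basis of $A$ over $B$, and let $e$ be
a tuple of the same length that is independent over $B$. Then there is $a'$ with
$a'\equiv^\ab_Ba$ and $a'\equiv^{\cL}_Be$.
\end{prop}

\begin{proof}
Let $h\colon A\to V$ be the linear injection that fixes $B$ and sends $a$ to
$e$. The conclusion says that some enumerated copy of $A$ has the $\cL_\ab$-type
of $A$ and the $\cL$-type of $h(A)$ over $B$. So we may replace $a$ by any other
basis, and $e$ by its image under $h$.

Choose a well-ordered basis $(a_\alpha)$ that begins with elements of $G$
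forming a basis of $B+(A\cap W)$ over $B$. Put
$B_\alpha=B+\spane(a_{<\alpha})$. In the initial part
$a_\alpha\in G\setminus B_\alpha$. Afterwards $A\cap(B_\alpha+W)=B_\alpha$, so
$a_\alpha\notin B_\alpha+W$. By Remark \ref{rem:closed}, every $B_\alpha$ is
closed.

Suppose $a'_{<\alpha}$ has been constructed with the two required types. Then
$B'=B+\spane(a'_{<\alpha})$ is closed. Choose $c,c'$ with
$a'_{<\alpha}c\equiv^\ab_Ba_{\leq\alpha}$ and
$a'_{<\alpha}c'\equiv^{\cL}_Be_{\leq\alpha}$. Lemma \ref{lem:one} applies over
$B'$ and gives $a'_\alpha$ with $a'_\alpha\equiv^\ab_{B'}c$ and
$a'_\alpha\equiv^{\cL}_{B'}c'$. This continues the induction.
\end{proof}

\begin{thm}\label{thm:types}
Let $\sigma\colon A\to A'$ be a bijection between closed subspaces of two
monster models of $T^G$. If $\sigma$ is $\cL$-elementary and
$\cL_\ab$-elementary, then it is $\cL_G$-elementary.
\end{thm}

\begin{proof}
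Subspaces are $\cL$-substructures, so such maps are partial
$\cL_G$-isomorphisms. We show that they form a back-and-forth system. Given $v$,
take a closed $A_1\supseteq A\cup\{v\}$, for example an elementary substructure,
and a basis $a$ of $A_1$ over $A$. Let $a'$ realize $\sigma(\tp_\ab(a/A))$ and
let $e$ realize $\sigma(\tp_{\cL}(a/A))$. Then $a'$ is a basis of a closed
subspace over $A'$, and $e$ is independent over $A'$. By Proposition
\ref{prop:mix} one tuple realizes both types, so $\sigma$ extends to $A_1$. The
other direction is symmetric.
\end{proof}

The rest of this section is not needed for Theorem \ref{thm:main}. The language
$\cL_G^+$ of \cite{BdV} names every relation that is $\emptyset$-definable in
the $R$-module $G$. For $\hat R$-independent $\lambda_1,\dots,\lambda_n$, it
also names the set $\sum_j\lambda_jG$ and the functions
$\sum_j\lambda_jg_j\mapsto g_i$, extended by zero outside that set.

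\begin{cor}[\cite{BdV}]\label{cor:QE}
The theory $T^G$ eliminates quantifiers in $\cL_G^+$.
\end{cor}

\begin{proof}
Let $\sigma\colon A\to A'$ be an isomorphism between small
$\cL_G^+$-substructures of monster models $(V,G)$ and $(V',G')$. By Lemma
\ref{lem:linear}, $A$ and $A'$ are closed. As $T$ eliminates quantifiers,
$\sigma$ is $\cL$-elementary. By Theorem \ref{thm:types}, it remains to see that
$\sigma$ is $\cL_\ab$-elementary.

Consider a bijection $X\to X'$ between small subsets of $G$ and $G'$ that is
elementary for the $R$-modules, together with a linear bijection $U\to U'$
between small subspaces that meet $W$ and $W'$ trivially. By Lemma
\ref{lem:linear} they induce a linear bijection
$\spane(X)\oplus U\to\spane(X')\oplus U'$. By the same lemma, any element of $G$
in its domain is an $\hat R$-combination of $X$, and likewise for $G'$. Whether
such a combination lies in $G$ is expressed by a module formula, so the induced
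map is a partial $\cL_\ab$-isomorphism.

These maps form a back-and-forth system. To include $v\in U+W$, enlarge $X$
using saturation. To include $v\notin U+W$, add it to $U$ and send it outside
$U'+W'$, using (D). Finally, $\sigma$ is one of these maps: take $X=A\cap G$ and
let $U$ be a complement of $A\cap W$ in $A$.
\end{proof}

\section{The transfer theorem}\label{sec:transfer}

The $\cL_\ab$-reduct of $(V,G)$ is stable. To see this, regard $G\oplus V$ as a
module over the ring
$\left(\begin{smallmatrix}R&0\\ \FF&\FF\end{smallmatrix}\right)$. The reduct is
definable in this module, since $0\oplus V$ and $0\oplus G$ are the images of
two matrix units, and every module is stable \cite[Section 2]{Zie}.

For a small $M\prec(V,G)$, write $A\ind_MB$ if $\tp_\ab(B/MA)$ is finitely
satisfiable in $M$. Existence and uniqueness of heirs in a stable theory
\cite[Chapter 8]{TZ} give the following.

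\begin{fact}\label{fact:stable}
For all $a$ and $C$ there is $a'\equiv^\ab_Ma$ with $a'\ind_MC$. If
$a\equiv^\ab_Ma'$, $b\equiv^\ab_Mb'$, $a\ind_Mb$ and $a'\ind_Mb'$, then
$ab\equiv^\ab_Ma'b'$.
\end{fact}

\begin{lem}\label{lem:sum}
If $A,B\supseteq M$ are closed and $A\ind_MB$, then $A\cap B=M$ and $A+B$ is
closed.
\end{lem}

\begin{proof}
Finite satisfiability of the formulas $x=a$ gives $A\cap B=M$. Suppose that
$a+b\in\lambda_1G+\dots+\lambda_nG$ with $a\in A$ and $b\in B$. The same then
holds for $a+m$, for some $m\in M$. Thus
$a+b=(a+m)+(b-m)\in(A\cap W)+(B\cap W)$, and this space is spanned by elements
of $G$.
\end{proof}

\begin{nota}
From now on the monster model carries Skolem functions, in a language of
cardinality $\kappa=|\cL|+\aleph_0$. The symbol $\equiv$ without a superscript,
and the words \emph{type} and \emph{indiscernible} without qualification, refer
to this language. The Skolem hull $\Sk(X)$ of a small set is an elementary
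substructure, hence closed.
\end{nota}

\begin{thm}\label{thm:transfer}
Let $\varphi(x,y)$ be an $\cL_G$-formula, where $x$ and $y$ are finite tuples.
Let $(b_i)_{i<\omega+\omega}$ be an indiscernible sequence such that
$\{\varphi(x,b_i):i<\omega+\omega\}$ is consistent, and put
$M=\Sk(b_i:i<\omega)$. Then there are an $\cL$-formula $\psi(z,w)$ and a tuple
$t(y)$ of Skolem terms with parameters in $M$ such that:
\begin{enumerate}
\item if $(c_n)_{n<\omega}\equiv_M(b_{\omega+n})_{n<\omega}$, then
$\{\psi(z,t(c_n)):n<\omega\}$ is consistent;
\item if $c_1\equiv_Mc_2\equiv_Mb_\omega$ and
$\varphi(x,c_1)\wedge\varphi(x,c_2)$ is inconsistent, then
$\psi(z,t(c_1))\wedge\psi(z,t(c_2))$ is inconsistent.
\end{enumerate}
\end{thm}

\begin{proof}
By Ramsey's theorem and compactness, the formulas $\varphi(x,b_i)$ have a common
solution $a$ over which the sequence is indiscernible. Put $A=\Sk(Ma)$ and
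$N=\Sk(b_i:i<\omega+\omega)$. In a formula true of $a$ and finitely many $b_i$,
the infinite indices can be replaced by large finite ones. Hence $A\ind_MN$.

Let $u$ be a basis of $A$ over $M$. Let $\hat y$ list all Skolem terms in $y$
with parameters in $M$, so that $\hat c$ enumerates $\Sk(Mc)$. Take $\kappa^+$
tuples of variables $\bar z=(z_\alpha)_{\alpha<\kappa^+}$, each of the length of
$u$, and let $\Sigma(\bar z,y)$ be the partial type that says
\[\bar z\text{ is independent over }M,\qquad
z_\alpha\hat y\equiv^{\cL}u\hat b_\omega\ \text{ for all }\alpha<\kappa^+.\]
Every finite conjunction from $\Sigma$ has the form $\psi(z,t(y))$ required in
the statement.

\smallskip
\noindent\textbf{Claim 1.} $\bigcup_{i\geq\omega}\Sigma(\bar z,b_i)$ is
consistent.

By Lemma \ref{lem:sum}, $u$ is independent over $N$. Since $\acl=\spane$ in $T$,
we can choose, one coordinate at a time, realizations
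$(u_\alpha)_{\alpha<\kappa^+}$ of $\tp_{\cL}(u/N)$ that are jointly independent
over $N$. For $i\geq\omega$ we have $b_i\equiv_Ab_\omega$, and so
$u_\alpha\hat b_i\equiv^{\cL}u\hat b_i\equiv^{\cL}u\hat b_\omega$.

\smallskip
\noindent\textbf{Claim 2.} If $c_1\equiv_Mc_2\equiv_Mb_\omega$ and
$\Sigma(\bar z,c_1)\cup\Sigma(\bar z,c_2)$ is consistent, then so is
$\varphi(x,c_1)\wedge\varphi(x,c_2)$.

Let $(e_\alpha)_{\alpha<\kappa^+}$ be a realization and put $C=\Sk(Mc_1c_2)$.
The spaces $\spane(e_\alpha)$ meet pairwise in $0$ and $|C|\leq\kappa$, so some
$e=e_\alpha$ is independent over $C$. Choose $u'\equiv^\ab_Mu$ with
$u'\ind_MC$. Then $M+\spane(u')$ is closed, so by Lemma \ref{lem:sum}, $u'$ is a
basis over $C$ of a closed subspace. By Proposition \ref{prop:mix} we may also
assume that $u'\equiv^{\cL}_Ce$. For $j=1,2$ we now have
\[u'\hat c_j\equiv^{\cL}u\hat b_\omega\qquad\text{and}\qquad
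u'\hat c_j\equiv^\ab u\hat b_\omega,\]
the first by the definition of $\Sigma$ and the second by Fact
\ref{fact:stable}. The span of $u\hat b_\omega$ is $A+\Sk(Mb_\omega)$, which is
closed by Lemma \ref{lem:sum}. By Theorem \ref{thm:types}, the linear map
$u\hat b_\omega\mapsto u'\hat c_j$ is $\cL_G$-elementary. It sends $b_\omega$ to
$c_j$. It also fixes $M$ and sends $u$ to $u'$, so the image $a'$ of $a$ does
not depend on $j$. Thus $a'$ satisfies $\varphi(x,c_1)\wedge\varphi(x,c_2)$.

\smallskip
The conditions on $(c_1,c_2)$ in the hypothesis of (2) form a partial type over
$M$. So by Claim 2 and compactness, one finite conjunction $\psi(z,t(y))$ from
$\Sigma$ satisfies (2). By Claim 1 it satisfies (1).
\end{proof}

\section{Preservation of stability and NIP}\label{sec:NIP}

\begin{prop}
If $T$ is stable, then so is $T^G$.
\end{prop}

\begin{proof}
Let $M\prec(V,G)$ have cardinality $2^\kappa$. Both reducts are stable, so each
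has at most $2^\kappa$ types of finite tuples over $M$. Every element $a$ lies
in a closed subspace $M+\spane(u)$ with $u$ finite: take $u=a$ if
$a\notin M+W$, and a suitable tuple from $G$ otherwise. By Theorem
\ref{thm:types}, the $\cL_G$-type of $a$ over $M$ is determined by the types of
$u$ over $M$ in the two reducts and by an expression $a=m+\sum_i\lambda_iu_i$
with $m\in M$. This leaves at most $2^\kappa$ possibilities.
\end{proof}

A formula $\theta(x,y)$ \emph{shatters} a family $(d_s)_{s\in I}$ if
$\{\theta(x,d_s):s\in S\}\cup\{\neg\theta(x,d_s):s\notin S\}$ is consistent for
every $S\subseteq I$. A theory is NIP if no formula shatters an infinite family.

\begin{prop}
If $T$ is NIP, then so is $T^G$.
\end{prop}

\begin{proof}
Suppose that an $\cL_G$-formula $\theta$ shatters an infinite family. By
Ramsey's theorem and compactness, it shatters an indiscernible sequence
$(d_{i,j})_{i<\omega+\omega,\,j<3}$, ordered lexicographically. Put
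\[\varphi(x,yy')=\theta(x,y)\wedge\neg\theta(x,y'),\qquad
b_{i,0}=d_{i,0}d_{i,1},\qquad b_{i,1}=d_{i,1}d_{i,2},\]
and apply Theorem \ref{thm:transfer} to $\varphi$ and
$(b_{i,0})_{i<\omega+\omega}$. For every $\eta\in2^\omega$ we have
$(b_{\omega+n,\eta(n)})_n\equiv_M(b_{\omega+n,0})_n$, so
$\{\psi(z,t(b_{\omega+n,\eta(n)})):n<\omega\}$ is consistent by (1). Since
$\varphi(x,b_{i,0})\wedge\varphi(x,b_{i,1})$ is inconsistent, (2) shows that
$\psi(z,t(b_{i,1}))$ implies $\neg\psi(z,t(b_{i,0}))$ for $i\geq\omega$. So the
$\cL$-formula $\psi$ shatters $(t(b_{\omega+n,0}))_{n<\omega}$.
\end{proof}

\section{Preservation of tree properties: NTP2, NTP1 and NSOP1}\label{sec:trees}

\begin{defn}
A formula $\varphi(x,y)$ has \emph{TP$_2$} if there is an array
$(b_{i,j})_{i,j<\omega}$ such that the instances of $\varphi$ along each path
$(b_{i,\eta(i)})_i$ are consistent, while those in each row are pairwise
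inconsistent. It has \emph{TP$_1$} (equivalently, SOP$_2$) if there is a tree
$(b_\eta)_{\eta\in\omega^{<\omega}}$ such that the instances along each branch
are consistent, while those at any two incomparable nodes are inconsistent.
\end{defn}

We use the following standard fact in the Skolemized theory. It comes from the
existence of strongly indiscernible arrays
\cite[Lemma 2.2 and the proof of Lemma 3.2]{Ch} and trees
(\cite{TaTs}, see \cite[Lemma 2.2 and Fact 2.5]{ChRa}), stretched by
compactness.

\begin{fact}\label{fact:witness}
If $\varphi$ has TP$_2$, this is witnessed by an array
$(b_{i,j})_{i<\omega+\omega,\,j<\omega}$ whose paths are indiscernible
sequences, all of the same type. If $\varphi$ has TP$_1$, this is witnessed by a
tree $(b_\eta)_{\eta\in\omega^{<\omega+\omega}}$ whose branches are
indiscernible sequences, all of the same type.
\end{fact}

\begin{thm}
If $T$ is NTP$_2$, then so is $T^G$. If $T$ is NTP$_1$, then so is $T^G$.
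\end{thm}

\begin{proof}
Suppose that an $\cL_G$-formula $\varphi$ has TP$_2$. Take an array as in Fact
\ref{fact:witness} and apply Theorem \ref{thm:transfer} to its first column. Any
path through the rows $i\geq\omega$ can be preceded by $(b_{i,0})_{i<\omega}$,
so it has the same type over $M$ as $(b_{\omega+n,0})_{n<\omega}$. In
particular, each entry of these rows has the type of $b_{\omega,0}$ over $M$. By
(1) and (2), the array $(t(b_{\omega+n,j}))_{n,j<\omega}$ witnesses TP$_2$ for
the $\cL$-formula $\psi$.

For TP$_1$, take a tree as in Fact \ref{fact:witness} and apply Theorem
\ref{thm:transfer} to the branch $(b_{0^i})_{i<\omega+\omega}$. All branches of
the subtree with root $0^\omega$ have the same type over $M$, and each of its
nodes has the type of $b_{0^\omega}$ over $M$. By (1) and (2), the image of this
subtree under $t$ witnesses TP$_1$ for $\psi$.
\end{proof}

For SOP$_1$ we use the characterization that serves as its definition in
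\cite{BdV}.

\begin{fact}[{\cite[Proposition 2.4 and Remark 2.5]{KaRa}}]\label{fact:SOP1}
A complete theory has SOP$_1$ if and only if there are a formula $\varphi(x,y)$
and an array $(b_{i,j})_{i<\omega,\,j<2}$ such that:
\begin{enumerate}[label=(\alph*)]
\item $b_{i,0}$ and $b_{i,1}$ have the same type over the earlier rows;
\item the formulas $\varphi(x,b_{i,0})$ are jointly consistent;
\item the formulas $\varphi(x,b_{i,1})$ are pairwise inconsistent.
\end{enumerate}
In that case, with $\varphi$ in the original language, one can arrange that (a)
holds in a Skolemization and that the sequence of rows is indiscernible there.
\end{fact}

\begin{thm}
If $T$ is NSOP$_1$, then so is $T^G$.
\end{thm}

\begin{proof}
Suppose that $(V,G)$ has SOP$_1$. Take an $\cL_G$-formula $\varphi$ and an array
as in the last sentence of Fact \ref{fact:SOP1}, stretched to $\omega+\omega$
rows. Apply Theorem \ref{thm:transfer} to the first column. For $i\geq\omega$ we
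have $b_{i,1}\equiv_Mb_{i,0}\equiv_Mb_{\omega,0}$. So by (1) and (2), $\psi$ and
the array $(t(b_{\omega+n,j}))_{n<\omega,\,j<2}$ satisfy (b) and (c). They also
satisfy (a), because the parameters of $t$ lie in the Skolem hull of the first
$\omega$ rows. Hence the $\cL$-reduct has SOP$_1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. A theory is simple exactly
when it is NTP$_1$ and NTP$_2$ \cite[Theorem III.7.11]{Sh}, so as in \cite{BdV}
we obtain:

\begin{cor}
If $T$ is simple, then so is $T^G$.
\end{cor}

\section{Preservation of the higher strong order properties}\label{sec:SOPn}

For $n\geq3$, a theory is \emph{NSOP$_n$} if every formula $\varphi(x,y)$ that
has an infinite chain, meaning that $\varphi(b_i,b_j)$ holds for all $i<j$, also
has a directed cycle of length $n$. Allowing parameters in $\varphi$ does not
change this notion. The case $n=3$ below also follows from Theorem
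\ref{thm:main} and Chernikov's theorem that SOP$_2$ and SOP$_3$ coincide
\cite{Ch26}.

\begin{thm}
Let $n\geq3$. If $T$ is NSOP$_n$, then so is $T^G$.
\end{thm}

\begin{proof}
Let the $\cL_G$-formula $\varphi$ have an infinite chain. We may take the chain
$(b_i)$ to be indiscernible and of length $\kappa^{++}$. Put
$M=\Sk(b_i:i<\omega)$. For $i\geq\omega$, let $u_i$ be a basis of $\Sk(Mb_i)$
over $M$, given by the same terms for all $i$. Then $b_i=h(u_i)$ for a fixed
tuple $h$ of vector space terms with parameters in $M$.

Replacing $i$ by a large finite index shows that
$\Sk(Mb_j:j>i)\ind_M\Sk(Mb_i)$. By Lemma \ref{lem:sum} and induction, any
finitely many of the $u_i$ together form a basis over $M$ of a closed subspace.
Indiscernible sequences in a stable theory are indiscernible sets, so
$u_iu_j\equiv^\ab_Mu_\omega u_{\omega+1}$ for all distinct $i,j\geq\omega$.

Let $\Sigma(\bar z,\bar z')$ say that $\bar z=(z_\alpha)_{\alpha<\kappa^+}$ is
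independent over $M$ and that
$z_\alpha z'_\beta\equiv^{\cL}_Mu_\omega u_{\omega+1}$ for all
$\alpha,\beta<\kappa^+$. Consecutive blocks of length $\kappa^+$ from $(u_i)$
form an infinite chain for $\Sigma$. Since $T$ is NSOP$_n$, compactness gives a
cycle $\bar e_0,\dots,\bar e_{n-1}$ for $\Sigma$. Counting as in Claim 2 above,
we can successively pick a member $e_k$ of each block $\bar e_k$ so that
$e_0\dots e_{n-1}$ is independent over $M$. Proposition \ref{prop:mix} gives
$v_0,\dots,v_{n-1}$ with
\[v_0\dots v_{n-1}\equiv^\ab_Mu_\omega\dots u_{\omega+n-1},\qquad
v_0\dots v_{n-1}\equiv^{\cL}_Me_0\dots e_{n-1}.\]
By Theorem \ref{thm:types}, each pair $v_kv_{k+1}$, with indices modulo $n$, has
the $\cL_G$-type of $u_\omega u_{\omega+1}$ over $M$. So
$h(v_0),\dots,h(v_{n-1})$ is a cycle for $\varphi$.
\end{proof}

\end{document}
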